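\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Maximal discrete subgroups by counting words]{Maximal discrete subgroups \\ by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspace

\begin{abstract}
We give a short proof of the theorem of Alekseev and Thom that every mixed-identity-free group $G$ lies in a maximal discrete subgroup of ${\rm PU}(LG)$. It rests on counting coincidences between words in the group ring, and uses neither free probability nor ultrapowers. It also yields a better constant of uniform discreteness.
\end{abstract}

\maketitle

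\section{Introduction}

The commutator of two matrices close to the identity is closer still. This observation has shaped the study of discrete groups since the proofs of Jordan's theorem by Bieberbach and Frobenius \cite{Fr} and the work of Zassenhaus \cite{Za}. It is typically applied to a shortest element of a discrete group, where it forces certain commutators to vanish. In the unitary group of a ${\rm II}_1$-factor, with the topology of the $2$-norm, commutators do not contract in general, and a union of a chain of discrete subgroups need not be discrete. The existence of maximal discrete subgroups is therefore not clear.

Alekseev and Thom \cite{AT} proved that a mixed-identity-free group $G$ is contained in a maximal discrete subgroup of the projective unitary group ${\rm PU}(LG)$ of its von Neumann algebra. They compute the trace of the commutator of two freely independent unitaries and derive upper and lower bounds for the lengths of iterated commutators. They then use results of Hull and Osin \cite{HO} to find a Haar unitary in an ultrapower of $LG$ which is free from $LG$, and transfer the bounds back to $LG$. The outcome is that $|\tau(u)|\leq 3/4$ for every non-trivial element $u$ of a discrete subgroup containing $G$, and Zorn's lemma applies. The ultrapower description of mixed-identity-free groups also underlies recent work of Amrutam, Klisse and Pagliero \cite[Section 6]{AKP} on invariant subalgebras.

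Our aim is to prove the theorem without free independence, ultrapowers or estimates for iterated commutators. The trace of $uvu^*v^*$ is the inner product of $uv$ and $vu$ in $\ell^2(G)$. If $v$ is a suitable conjugate of $u$, this inner product can be read off from the Fourier coefficients, since in a free product an element of one factor commutes with an element of the other only if one of them is trivial. A single commutator then shows that the supremum $r$ of $|\tau(u)|$, over the non-trivial elements of a discrete subgroup containing $G$, satisfies
$$2r^2-r^4\leq r.$$
Hence $r\leq(\sqrt5-1)/2\approx 0.618$. The complete proof occupies Sections \ref{words} and \ref{applications}, and applies to groups of any cardinality.

The plan of proving uniform discreteness through commutators with conjugates is that of \cite{AT}. The limit in Lemma \ref{trace} is the value found in \cite[Section 2]{AT} for free unitaries, so the better constant could also be extracted from there. Passing to a nearly shortest element is the classical device recalled above, which \cite[Section 4]{AT} employs for $C^*$-algebras. Lemma \ref{simultaneous} and the commutator trick behind it are well known; see \cite[Section 5]{HO} and \cite[Section 3]{AT}. We include a proof in order to work from the definition alone.

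\section{Preparations using reduced words}\label{words}

Let $G$ be a group. For $w\in G\ast\langle x\rangle$, where $x$ has infinite order, and $g\in G$, let $w(g)\in G$ be the result of substituting $g$ for $x$. The group $G$ is \emph{mixed-identity-free} (MIF) if for every $w\neq1$ there is $g\in G$ with $w(g)\neq1$. Taking $w=x$ shows that such a group is non-trivial. We write $[a,b]=aba^{-1}b^{-1}$ and $a^g=gag^{-1}$, and we use the uniqueness of reduced forms in a free product.

\begin{lemma}\label{simultaneous}
Let $G$ be a ${\rm MIF}$ group and let $w_1,\dots,w_n\in G\ast\langle x\rangle$ be non-trivial. Then there is $g\in G$ with $w_i(g)\neq1$ for all $i$.
\end{lemma}

\begin{proof}
The case $n=1$ is the definition, so let $n\geq2$. Conjugating a word does not change the set of $g$ at which it vanishes. After conjugation by a large power of $x$, the reduced forms of $w_1$ and $w_2$ begin and end with non-zero powers of $x$. For $h\in G\setminus\{1\}$, the word
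$$w=[w_1,w_2^h]=w_1\,h\,w_2\,h^{-1}\,w_1^{-1}\,h\,w_2^{-1}\,h^{-1}$$
is then reduced as written, so $w\neq1$. If $w(g)\neq1$, then $w_1(g)\neq1$ and $w_2(g)\neq1$. Replace the pair $w_1,w_2$ by $w$ and use induction.
\end{proof}

We view the group ring $\mathbb CG$ inside $\ell^2(G)$, where $G$ is an orthonormal basis, and write $\tau(a)$ for the coefficient of $1$ in $a$.

\begin{lemma}\label{count}
Let $G$ be a ${\rm MIF}$ group and $a,b\in\mathbb CG$. Then there is $g\in G$ such that
$$\langle ab^g,b^ga\rangle=|\tau(a)|^2\|b\|_2^2+\|a\|_2^2|\tau(b)|^2-|\tau(a)|^2|\tau(b)|^2.$$
\end{lemma}

\begin{proof}
Write $a=\sum_{s\in F}\alpha_ss$ and $b=\sum_{t\in F}\beta_tt$ with $F\subset G$ finite and $1\in F$. For $s,t,s',t'\in F$, comparison of reduced forms in $G\ast\langle x\rangle$ shows that
$$s\cdot xtx^{-1}=xt'x^{-1}\cdot s'\quad\Longleftrightarrow\quad (s,t)=(s',t')\ \text{ and }\ 1\in\{s,t\}.$$
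Only finitely many equations occur here. Applying Lemma \ref{simultaneous} to those which fail, we find $g\in G$ for which the same equivalence holds in $G$, with $g$ in place of $x$. Expanding the inner product gives
$$\langle ab^g,b^ga\rangle=\sum_{s=1\text{ or }t=1}|\alpha_s|^2|\beta_t|^2,$$
which is the asserted formula.
\end{proof}

\section{Applications to group von Neumann algebras}\label{applications}

Let $LG$ be the von Neumann algebra of $G$, with operator norm $\|\cdot\|$ and canonical trace $\tau$. As usual, $\mathbb CG\subset LG\subset\ell^2(G)$ and $\langle a,b\rangle=\tau(ab^*)$. Multiplication by $a\in LG$ on either side increases the $2$-norm by a factor of at most $\|a\|$.

The group ${\rm PU}(LG)={\rm U}(LG)/S^1$ contains $G$ and is topologized by the invariant metric
$$d(u,v)=\min_{|\lambda|=1}\|u-\lambda v\|_2=\sqrt{2-2|\tau(uv^*)|}.$$
Thus $u$ is non-trivial in ${\rm PU}(LG)$ if and only if $|\tau(u)|<1$, and a non-trivial subgroup $\Gamma$ is discrete if and only if
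$$r(\Gamma):=\sup\{|\tau(u)| \mid u\in\Gamma\setminus\{1\}\}<1.$$
In particular, $G$ is discrete, since $\tau$ vanishes on $G\setminus\{1\}$.

\begin{lemma}\label{trace}
Let $G$ be a ${\rm MIF}$ group and $u\in{\rm U}(LG)$. Then there are $g_n\in G$ such that
$$\lim_{n\to\infty}\tau([u,u^{g_n}])=1-(1-|\tau(u)|^2)^2.$$
\end{lemma}

\begin{proof}
Choose $a_n\in\mathbb CG$ with $\|u-a_n\|_2\to0$. Then choose $b_n\in\mathbb CG$ with $(1+\|a_n\|)\|u-b_n\|_2\to0$. Let $g=g_n$ be given by Lemma \ref{count} for $a_n$ and $b_n$. Both
\begin{align*}
uu^{g}-a_nb_n^{g}&=(u-a_n)u^{g}+a_n(u-b_n)^{g},\\
u^{g}u-b_n^{g}a_n&=u^{g}(u-a_n)+(u-b_n)^{g}a_n
\end{align*}
have $2$-norm at most $\|u-a_n\|_2+\|a_n\|\|u-b_n\|_2$, which tends to $0$. Since $uu^g$ and $u^gu$ are unit vectors, it follows that
$$\tau([u,u^{g}])=\langle uu^{g},u^{g}u\rangle=\langle a_nb_n^{g},b_n^{g}a_n\rangle+o(1).$$
By Lemma \ref{count} and $\|u\|_2=1$, the right-hand side tends to $2|\tau(u)|^2-|\tau(u)|^4$.
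\end{proof}

\begin{proposition}\label{gap}
Let $G$ be a ${\rm MIF}$ group. Every discrete subgroup $\Gamma\subset{\rm PU}(LG)$ containing $G$ satisfies $r(\Gamma)\leq(\sqrt5-1)/2$.
\end{proposition}

\begin{proof}
Put $r=r(\Gamma)<1$, and let $u$ be a unitary representing a non-trivial element of $\Gamma$. The limit in Lemma \ref{trace} lies in $[0,1)$. For large $n$, the commutator $[u,u^{g_n}]$ therefore represents a non-trivial element of $\Gamma$, so its trace has modulus at most $r$. Hence $1-(1-|\tau(u)|^2)^2\leq r$. Taking the supremum over $u$ gives
$$0\leq r-2r^2+r^4=r(1-r)(1-r-r^2).$$
As $0\leq r<1$, this forces $r^2+r\leq1$.
\end{proof}

This brings us to the theorem of Alekseev and Thom.

\begin{theorem}\label{main}
Every ${\rm MIF}$ group $G$ lies in a maximal discrete subgroup of ${\rm PU}(LG)$.
\end{theorem}

\begin{proof}
By Proposition \ref{gap}, the union $\Gamma$ of a non-empty chain of discrete subgroups containing $G$ satisfies $r(\Gamma)\leq(\sqrt5-1)/2<1$, and so is discrete. Since $G$ itself is discrete, Zorn's lemma gives the result.
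\end{proof}

\section{Miscellaneous results}

We close with two comments on Proposition \ref{gap}, which are not needed for Theorem \ref{main}. The first is a natural example lying between the constants $(\sqrt5-1)/2$ and $3/4$.

\begin{corollary}
Let $G$ be a ${\rm MIF}$ group, let $g\in G$ have infinite order, and let $u\in{\rm U}(LG)$ be the principal square root of $g$. Then the subgroup of ${\rm PU}(LG)$ generated by $G$ and $u$ is not discrete.
\end{corollary}

\begin{proof}
The spectral measure of $g$ is the Haar measure on $S^1$. Thus
$$\tau(u)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\theta/2}\,d\theta=\frac2\pi,$$
which lies strictly between $(\sqrt5-1)/2$ and $1$.
\end{proof}

The second is that infinite conjugacy classes alone do not give uniform discreteness. The lamplighter group, which has this property, is a counterexample.

\begin{proposition}
Let $G=\mathbb Z/2\wr\mathbb Z$. There is an increasing sequence of discrete subgroups of ${\rm PU}(LG)$ containing $G$ whose union is not discrete.
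\end{proposition}

\begin{proof}
Identify $LG$ with $L^\infty((\mathbb Z/2)^{\mathbb Z})\rtimes\mathbb Z$, so that $G$ is generated by the functions $(-1)^{x_i}$ and the unitary $z$ implementing the shift. For $k\geq1$, let $\Gamma_k$ consist of the classes of the unitaries $(-1)^pz^m$, where $m\in\mathbb Z$ and $p$ is a multilinear polynomial over $\mathbb Z/2$ of degree at most $k$ in the coordinates $x_i$. These are increasing subgroups containing $G$, and the trace vanishes when $m\neq0$.

We recall the distance bound for Reed--Muller codes: if $p\neq0$, then $p$ takes the value $1$ with probability at least $2^{-k}$. Indeed, choose a monomial of maximal degree in $p$. However the other variables are fixed, $p$ remains a non-zero multilinear polynomial in the at most $k$ variables of this monomial, and so is non-zero at some point.

For non-constant $p$, this bound applied to $p$ and $1+p$ gives $|\tau((-1)^p)|\leq1-2^{1-k}$, with equality for $p=x_1\cdots x_k$. Hence $r(\Gamma_k)=1-2^{1-k}$, which is less than $1$ and tends to $1$.
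\end{proof}

This does not decide whether the lamplighter group lies in some maximal discrete subgroup.

\end{document}
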